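\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ED}{\mathrm{EDpoly}_{X^\vee,t}}
\newcommand{\mult}{\operatorname{mult}}
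\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{{\tt arXiv:#1}}}

\begin{document}

\title{On the symmetric functions of the singular values of a tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14N07, 15A18, 15A69, 13P15}

\begin{abstract}
The squared singular values of a matrix $t$ are the roots of $\det(\epsilon^2I-tt^T)$. For a partially symmetric tensor, this polynomial is replaced by the Euclidean Distance polynomial of a dual Segre-Veronese variety. Sodomaco found its two extreme coefficients, hence the product of the singular values. We give a formula for all of its coefficients. In every format and at every tensor $t$, the polynomial is the determinant of an explicit complex whose maps are linear in $(t,\epsilon)$, with no extraneous factor. We also describe its roots at every tensor. For degenerate tensors, where it may have spurious roots or vanish identically, the same complex yields a polynomial whose roots are exactly the singular values, up to sign. Finally, for a binary tensor with the maximum number $N$ of singular tuples, we write an $N\times N$ matrix whose eigenvalues are the squared singular values, and we compute their sum in closed form in the format $2\times2\times2\times2$.
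\end{abstract}

\maketitle

\section{Introduction}

Let $V_j=\C^{n_j+1}$, with $n_j\ge1$, carry the quadratic form $q_j=x_{j,0}^2+\cdots+x_{j,n_j}^2$, for $j\in[s]=\{1,\ldots,s\}$. Fix positive integers $\mu=(\mu_1,\ldots,\mu_s)$ with sum $d\ge2$. We view a tensor in
\[
T\coloneqq S^{\mu_1}V_1\otimes\cdots\otimes S^{\mu_s}V_s
\]
as a polynomial $t(x_1,\ldots,x_s)$ of multidegree $\mu$. The format is {\em binary} if all $n_j=1$. The tensors of rank one form the cone over the Segre-Veronese variety $X=\PP(V_1)\times\cdots\times\PP(V_s)$, of dimension $n=\sum n_j$, embedded by $L=\cO(\mu)$. We use multi-indices, as in $q^\mu=\prod q_j^{\mu_j}$, and put $\mu_J=\sum_{j\in J}\mu_j$ for $J\subset[s]$.

By the work of Lim \cite{Lim} and Qi \cite{Q}, approximating $t$ by a tensor of rank one leads to the equations
\begin{equation}\label{eq: LQ}
\nabla_jt(x)=\mu_j\lambda_jx_j,\qquad x_j\neq0,\quad\lambda_j\in\C,\qquad j\in[s].
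\end{equation}
Euler's identity gives $\lambda_jq_j(x_j)=t(x)$. The solutions form a subscheme $Z_t\subset X$, cut out by the $2\times2$ minors of the matrices $(\nabla_jt\mid x_j)$. A point of $X$ is {\em isotropic} if some $q_j$ vanishes at it. The non-isotropic points $p\in Z_t$ are the {\em singular tuples} of $t$. If such a point is scaled so that all $q_j(x_j)=1$, then $\sigma_p=t(x)$ is a {\em singular value} of $t$. Its square $t^2/q^\mu$ depends only on $p$. When $p$ is isolated, $\mult(p)$ denotes the length of $Z_t$ at $p$. The number $N$ of singular tuples of a general tensor is the Euclidean Distance degree of $X$ \cite{DHOST}. It was computed by Friedland and Ottaviani \cite{FO}, and equals $s!\mu_1\cdots\mu_s$ in binary formats.

Let $Y\subset T\times\C$ be the closure of the set of pairs $(t,\pm\sigma)$, with $\sigma$ a singular value of $t$. The reduced equation of this hypersurface is the {\em ED polynomial} of the dual variety $X^\vee$ (see \cite{OS} and \cite[Section 2]{Sod2}),
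\[
\ED(\epsilon^2)=a_N(t)\epsilon^{2N}+\cdots+a_1(t)\epsilon^2+a_0(t).
\]
For general $t$, the ratios $(-1)^ka_{N-k}/a_N$ are the elementary symmetric functions of the squared singular values. The last of them is known. For $J\subset[s]$ let $X_J=\{q_j=0\text{ for all }j\in J\}\subset X$. Let $f_J$ be the product of the equations of the duals of the components of $X_J$, where a dual that is not a hypersurface contributes $1$. For $\mu=(1,\ldots,1)$, the polynomial $f_\emptyset$ is the hyperdeterminant.

\begin{theorem}[Sodomaco {\cite[Main Theorem]{Sod2}}]\label{thm: Sodomaco}
If a binary tensor $t$ has the maximum number $N$ of singular values, counted with multiplicity, then, for suitably scaled $f_J$,
\[
(\sigma_1\cdots\sigma_N)^2=\prod_{J\subset[s]}f_J(t)^{2-\mu_J}.
\]
\end{theorem}

See \cite{LQZ,Sod1} for the product in the symmetric case $s=1$, and the thesis \cite{Sod3} for other formats. Much less is known about the remaining $N-1$ symmetric functions. For $s=1$ the whole polynomial is obtained from a resultant \cite{Q2,LQZ}. If all $\mu_j$ are even, it is $f_\emptyset(t-\epsilon q^{\mu/2})f_\emptyset(t+\epsilon q^{\mu/2})$. For tensors of order at least three without symmetry, we know only of computations by elimination, carried out in \cite[Section 6]{Sod2} for the format $2\times2\times2$.

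In this paper we give a formula for the whole polynomial in every format. It uses differential forms on $V_1\times\cdots\times V_s$, graded by giving $dx_{j,i}$ the multidegree of $x_{j,i}$. Let $E_j$ be the Euler vector field of $V_j$. We call a form $\alpha$ {\em balanced} if the contraction $\mu_j^{-1}\iota_{E_j}\alpha$ does not depend on $j$. Let $A^k(r)$ be the space of balanced polynomial $k$-forms of multidegree $r$. Let $A^k(r;j)$ be the space of balanced rational $k$-forms $\alpha$ of multidegree $r$ such that $q_j\alpha$ and $dq_j\wedge\alpha$ are polynomial. Define $\delta\in\{0,1\}^s$ by $\delta\equiv\mu \pmod 2$, and set
\[
W^k(r)=A^k(r)+\sum_{j\colon\mu_j=1}A^k(r;j),\qquad
u_\pm=q^{(\mu\pm\delta)/2},\qquad
\omega=\sum_{j=1}^s\frac{\mu_j}{2}\,\frac{dq_j}{q_j}.
\]
Fix any $m\in\mathbb{Z}^s$ with $m_j\ge n_j+1$ for all $j$. The complex $K(t,\epsilon)$ is given by
\begin{equation}\label{eq: K}
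\begin{gathered}
K^k=A^k(m+k\mu)\oplus W^k(m+k\mu-\delta),\qquad 0\le k\le n+1,\\
\partial(\alpha,\beta)=\big(dt\wedge\alpha-\epsilon\,u_+\,\omega\wedge\beta,\ \ dt\wedge\beta-\epsilon\,u_-\,\omega\wedge\alpha\big).
\end{gathered}
\end{equation}
The spaces $K^k$ are finite dimensional and independent of $(t,\epsilon)$, and we fix bases in them. The matrices of $\partial$ are linear in $(t,\epsilon)$. The determinant of an exact complex is an alternating product of minors of its matrices, recalled in Section \ref{sec: construction}. We set it equal to zero if the complex is not exact.

\begin{thm*}
In every format the following statements hold.
\begin{enumerate}
\item There is a constant $c\neq0$ such that, for every $t\in T$ and every $\epsilon\in\C$,
\[
\ED(\epsilon^2)=c\cdot\det K(t,\epsilon).
\]
\item This number is zero if and only if \eqref{eq: LQ} has a solution $(x,\lambda)$, possibly isotropic, such that
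\begin{equation}\label{eq: extra}
\lambda^\gamma=\epsilon^2\,q^{\mu-\gamma}(x)\quad\text{for all }\gamma\in\mathbb{Z}^s\text{ with }0\le\gamma_j\le\mu_j\text{ and }\textstyle\sum_j\gamma_j=2.
\end{equation}
\item Suppose that, for a given $t$, the system \eqref{eq: LQ}, \eqref{eq: extra} has no isotropic solution for any $\epsilon$. Then $t$ has finitely many singular tuples $p$, and $\det K(t,\epsilon)$ is a non-zero constant multiple of $\prod_p(\epsilon^2-\sigma_p^2)^{\mult(p)}$.
\end{enumerate}
\end{thm*}

Dividing by the highest coefficient, we obtain all symmetric functions of the squared singular values.

\begin{corollary}\label{cor: monic}
Up to non-zero constants, $a_0=f_\emptyset^2\prod_{\mu_j=1}f_{\{j\}}$ and $a_N=\prod_{\mu_J>2}f_J^{\mu_J-2}$. Hence there is a constant $c'\ne0$ such that, whenever $a_N(t)\neq0$, the roots $\sigma_1^2,\ldots,\sigma_N^2$ of the ED polynomial satisfy
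\begin{equation}\label{eq: monic}
\prod_{i=1}^N(\epsilon^2-\sigma_i^2)=c'\cdot\det K(t,\epsilon)\cdot\prod_{J\colon\mu_J>2}f_J(t)^{2-\mu_J}.
\end{equation}
If $t$ has $N$ singular tuples counted with multiplicity, then $a_N(t)\neq0$ and the $\sigma_i^2$ are its squared singular values.
\end{corollary}

Theorem \ref{thm: Sodomaco} is the binary case of \eqref{eq: monic} at $\epsilon=0$. We claim no novelty for the two extreme coefficients, but we derive them from the complex, so that this implication is complete.

At special tensors the ED polynomial may have roots that are not singular values, and it may vanish identically \cite{Q2,CS}. Theorem \ref{thm: all} covers these tensors too. With no hypothesis on $t$, it extracts from the last map of \eqref{eq: K} a polynomial whose roots are exactly the singular values, up to sign. It has the right multiplicities whenever they are finite. The price is a much larger $m$.

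The formula in the Main Theorem is a quotient of determinants. In binary formats we also obtain a single determinant of the smallest possible size. Theorem \ref{thm: binary} gives three explicit $N\times N$ matrices $B_0,B_+,B_-$, polynomial in $t$, such that
\[
\prod_{i=1}^N(\epsilon^2-\sigma_i^2)=\det\big(\epsilon^2I-B_+^{-1}B_0B_-^{-1}B_0\big)
\]
for every binary tensor with $N$ singular tuples, counted with multiplicity.

Writing a discriminant as the determinant of a complex is Cayley's method, developed by Gelfand, Kapranov and Zelevinsky \cite{GKZ}. Their theorem for smooth varieties does not apply here, because $Y$ is dual to the double cover $v^2=q^\mu$ of $X$, which is usually singular. Formally, $\partial$ is multiplication of $\alpha+q^{\delta/2}\beta$ by $d(t-\epsilon v)$. The new point is the choice of $W^k$: it allows a logarithmic pole only along the divisors $q_j=0$ with $\mu_j=1$, and along only one of them at a time. This is the first step of Deligne's weight filtration \cite{Del}, and it removes all extraneous factors. The matrices in the binary case are those of Dixon \cite{Dix} (see also \cite{DE}). Their use for eigenvalue problems is classical \cite{CM}.

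Section \ref{sec: construction} describes the complex locally. In Section \ref{sec: vanishing} we determine the zeros of the ED polynomial and prove exactness away from them. Section \ref{sec: main} contains the proofs of the Main Theorem and of Corollary \ref{cor: monic}. Arbitrary tensors are treated in Section \ref{sec: all}, and binary formats in Section \ref{sec: binary}.

\section{Construction of the complex}\label{sec: construction}

Write $X_j=X_{\{j\}}$. The divisor $D=X_1+\cdots+X_s$ is ample and has simple normal crossings. In particular $X^\circ=X\setminus D$ is affine.

Given $p\in X$, let $I=\{j\mid p\in X_j\}$. Choose analytic coordinates $y_1,\ldots,y_n$ centered at $p$ and a local lift $x(y)\in\prod V_j$ such that
\[
q_j(x_j(y))=y_j\quad\text{for }j\in I,\qquad q_j(x_j(y))=1\quad\text{for }j\in[s]\setminus I.
\]
The points above this chart are $(\rho_1x_1(y),\ldots,\rho_sx_s(y))$, and $E_j=\rho_j\,\partial/\partial\rho_j$. Put $e=\sum\mu_j\,d\rho_j/\rho_j$. A form of multidegree $r$ is balanced exactly when it is $\rho^r$ times a form in $e,dy_1,\ldots,dy_n$ with coefficients depending on $y$. We drop the factor $\rho^r$ from the notation. With $\tau(y)=t(x(y))$, we have
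\begin{equation}\label{eq: local}
dt=\tau e+d\tau,\qquad\omega=e+\omega_0,\qquad\omega_0=\sum_{j\in I}\frac{\mu_j}{2}\,\frac{dy_j}{y_j}.
\end{equation}

We call {\em rotations} the vector fields $\xi=x_{j,a}\,\partial/\partial x_{j,b}-x_{j,b}\,\partial/\partial x_{j,a}$. On $\PP(V_j)$ they generate the sheaf of fields that kill $q_j$, namely the kernel $\Omega^1(2)$ of $V_j\otimes\cO(1)\to\cO(2)$. This kernel maps isomorphically onto the sheaf of fields tangent to the quadric $Q_j=\{q_j=0\}$, since a lift of such a field can be corrected by a unique multiple of $E_j$ so as to kill $q_j$. The minors defining $Z_t$ are the polynomials $\xi t=\iota_\xi(dt-t\omega)$. Hence $Z_t$ is the zero scheme of
\[
\eta=dt-t\omega=d\tau-\tau\omega_0\ \in H^0(X,\Omega^1_X(\log D)\otimes L).
\]
Writing $\tau_i=\partial\tau/\partial y_i$, its local equations are
\begin{equation}\label{eq: Z}
y_j\tau_j=\frac{\mu_j}{2}\,\tau\quad(j\in I),\qquad\tau_i=0\quad(i\in[n]\setminus I).
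\end{equation}
At a point of $Z_t$, the chain rule and \eqref{eq: LQ} give $\tau_j=\mu_j\lambda_j/2$ for $j\in I$.

Let $\cA^k$ be the vector bundle on $X$ of balanced $k$-forms of multidegree zero. Allowing $dy_j/y_j$ as a generator defines $\cA^k(\log X_j)$, and similarly $\cA^k(\log D)$. Setting $y_j=dy_j=0$ for $j\in J$ defines the analogous bundle $\cA_J^k$ on $X_J$. Put $\cW^k=\cA^k+\sum_{\mu_j=1}\cA^k(\log X_j)$. Residues give an exact sequence, compatible with $dt\wedge$ up to sign,
\begin{equation}\label{eq: residue}
0\longrightarrow\cA^k\longrightarrow\cW^k\longrightarrow\bigoplus_{j\colon\mu_j=1}\cA_{\{j\}}^{k-1}\longrightarrow0.
\end{equation}

\begin{lemma}\label{lem: vanishing}
If $r_j\ge n_j$ for all $j$, then $\cA^k(r)$ and $\cW^k(r)$ have no higher cohomology, and their spaces of sections are $A^k(r)$ and $W^k(r)$.
\end{lemma}

\begin{proof}
By Bott's formula, $\Omega^a(b)$ has no higher cohomology on a projective space if $b\ge1$. The description of the rotations shows that $\Omega^1(\log Q_j)$ is dual to $\Omega^1(2)$. Thus
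\[
\Omega^a(\log Q_j)(r_j)\cong\Omega^{n_j-a}(r_j+n_j+1-2a)
\]
has no higher cohomology either. The bundle $\cA^k$ is an extension of $\Omega_X^{k-1}$ by $\Omega_X^k$, and likewise with poles along $X_j$. By the K\"unneth formula, $\cA^k(r)$ and $\cA^k(\log X_j)(r)$ have no higher cohomology. Their sections are $A^k(r)$ and $A^k(r;j)$, because regular forms extend across the loci $x_i=0$, which have codimension at least two. So the quotient $\cA_{\{j\}}^{k-1}(r)$ has no higher cohomology, and its sections lift to $A^k(r;j)$. We conclude by \eqref{eq: residue}.
\end{proof}

Let $\cK^k=\cA^k(m+k\mu)\oplus\cW^k(m+k\mu-\delta)$. The polynomial $u_-$ is divisible by $q_j$ whenever $\mu_j\ge2$, so $u_-\omega\wedge$ maps $\cA^k$ into a twist of $\cW^{k+1}$. The polynomial $u_+$ is divisible by every $q_j$, so $u_+\omega\wedge$ maps $\cW^k$ into a twist of $\cA^{k+1}$. Therefore \eqref{eq: K} defines maps $\cK^k\to\cK^{k+1}$. In terms of the operator $U(\alpha,\beta)=(u_+\beta,u_-\alpha)$,
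\[
\partial=(dt-\epsilon\,U\omega)\wedge\ ,\qquad U^2=q^\mu,
\]
and $\partial^2=0$. By Lemma \ref{lem: vanishing}, $K(t,\epsilon)$ is the complex of global sections of $\cK$, and it computes the hypercohomology of $\cK$. We shall also fix $t$ and let $\epsilon$ vary. Then $\cK$ is a complex on $X\times\C$, whose hypercohomology is computed by the complex $K(t,\cdot)$ of free $\C[\epsilon]$-modules.

\begin{lemma}\label{lem: kill}
For $\epsilon$ fixed or variable, the cohomology sheaves of $\cK$ are killed by the ideal sheaf $\cJ_t$ generated by $t^2-\epsilon^2q^\mu$ and by the $\xi t$, with $\xi$ a rotation.
\end{lemma}

\begin{proof}
Contraction with a rotation $\xi$ or with $E=E_1/\mu_1$ preserves $\cA^\bullet$ and $\cW^\bullet$. We have $\partial\iota_\xi+\iota_\xi\partial=\xi t$ and $\partial\iota_E+\iota_E\partial=t-\epsilon U$. Compose the second identity with $t+\epsilon U$, which commutes with $\partial$.
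\end{proof}

For a $\C[\epsilon]$-module $G$ of finite length, let $\chi(G)$ be the characteristic polynomial of multiplication by $\epsilon$.

\begin{lemma}\label{lem: Koszul}
Near a point $p\in X^\circ$, the complex $\cK$ is the direct sum of the Koszul complexes of the two sequences $(\tau\mp\epsilon,\tau_1,\ldots,\tau_n)$. If $p$ is an isolated singular tuple, its cohomology near $\{p\}\times\C$ is a module $G_p$ of finite length in degree $n+1$, with $\chi(G_p)=(\epsilon^2-\sigma_p^2)^{\mult(p)}$.
\end{lemma}

\begin{proof}
Here $I=\emptyset$, $\cW^k=\cA^k$ and $u_\pm=1$. On $\alpha\pm\beta$ the differential is multiplication by $(\tau\mp\epsilon)e+d\tau$. If $p$ is isolated, both sequences are regular. So $G_p$ is the sum of two copies of $\cO_{Z_t,p}$, on which $\epsilon$ acts as $\tau$ and as $-\tau$.
\end{proof}

We end by recalling determinants of complexes from \cite[Appendix A]{GKZ}. Let $C^0\to\cdots\to C^{l+1}$ be an exact complex of vector spaces with bases. One can split each basis into two parts $S_k'$ and $S_k$, with $S_0'=S_{l+1}=\emptyset$, so that the submatrix $M_k$ of the $k$-th map with columns $S_k$ and rows $S_{k+1}'$ is invertible. Then, with a sign determined by the splitting,
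\[
\det C=\pm\prod_{k=0}^{l}(\det M_k)^{(-1)^{l-k}}
\]
does not depend on the splitting. Thus $\det K$ is given by one rational function of $(t,\epsilon)$, regular and non-zero wherever $K(t,\epsilon)$ is exact. We need two standard properties.
\begin{enumerate}
\item[(D1)] If a complex of free $\C[\epsilon]$-modules has cohomology only in its last degree, equal to a module $G$ of finite length, then its determinant is a non-zero constant times $\chi(G)$.
\item[(D2)] The determinant is multiplicative in short exact sequences with compatible bases. If a complex has cohomology only in its last degree, the bases induce a volume form on it. The cone of a quasi-isomorphism between two such complexes has, up to sign, the same determinant as the induced map in cohomology.
\end{enumerate}

\section{On the vanishing locus of the ED polynomial}\label{sec: vanishing}

We first collect some known facts \cite{FO,OS} in the form we need.

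\begin{lemma}\label{lem: general}
Every tensor has finitely many singular values. For general $t$, the scheme $Z_t$ consists of $N$ reduced non-isotropic points, and the numbers $\sigma_p^2$ are distinct and non-zero. The variety $Y$ is a hypersurface, and each of its components dominates $T$.
\end{lemma}

\begin{proof}
On $X^\circ$ the scheme $Z_t$ is locally the critical locus of $\tau$. So $\sigma_p^2$ is constant on each component of $Z_t\cap X^\circ$.

Since $L$ is very ample, the value and first derivatives of $\tau$ at a point can be prescribed freely. The points with a given set $I$ form a variety of dimension $n-|I|$. At such a point, \eqref{eq: Z} imposes $n$ linear conditions on $t$ if $I=\emptyset$, and $n-|I|+1$ otherwise. Hence a general $Z_t$ has no isotropic point. Moreover $Z^\circ=\{(t,p)\mid p\in Z_t\cap X^\circ\}$ is a vector bundle over $X^\circ$, of total dimension $\dim T$. It dominates $T$, because a real tensor has a maximum on the product of the real unit spheres. By generic smoothness a general $Z_t$ is finite and reduced.

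Along a local branch $p(t)$, the differential of $\sigma_{p(t)}$ is the evaluation $t'\mapsto t'(x)$ at the normalized tuple $x$, since $x$ is critical. This linear form is non-zero and determines $p(t)$. So the $N$ branches of $\sigma^2$ are distinct and non-zero. Finally, $Y$ is the closure of the image of the hypersurface $\epsilon^2=\sigma_p^2$ in $Z^\circ\times\C$. Each component of the latter is finite and surjective over $Z^\circ$.
\end{proof}

Let $\cI\subset T\times\C\times X$ be the closed set defined by \eqref{eq: LQ} and \eqref{eq: extra}. At a singular tuple $\lambda_j=t/q_j$, so each equation in \eqref{eq: extra} says that $\epsilon^2=\sigma_p^2$.

Now let $p\in Z_t$ be isotropic. Then $t$ vanishes at $p$, so $J=\{j\mid\lambda_j\neq0\}$ is contained in $I$. We have $\lambda^\gamma\neq0$ exactly when $\gamma$ is supported on $J$. We have $q^{\mu-\gamma}\neq0$ exactly when $\gamma_j=\mu_j$ for all $j\in I$. Therefore, in the chart of Section \ref{sec: construction}, $(t,\epsilon,p)\in\cI$ if and only if one of the following holds:
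\begin{equation}\label{eq: cases}
\text{(a) }\ \mu_I=1,\ \epsilon=0;\qquad
\text{(b) }\ \mu_I=2,\ \epsilon^2=\prod_{j\in I}\lambda_j^{\mu_j};\qquad
\text{(c) }\ \mu_I\ge3,\ \mu_J\le1.
\end{equation}

\begin{proposition}\label{pro: closure}
The non-isotropic points are dense in $\cI$. Hence the image of $\cI$ in $T\times\C$ is $Y$.
\end{proposition}

\begin{proof}
Let $(t,\epsilon,p)\in\cI$ be isotropic. Fix $0<b<1$ and $\kappa\in\C^*$. For small $h>0$ define $p_h\in X^\circ$ by
\[
y_j=h/\lambda_j\quad(j\in J),\qquad y_j=\kappa h^b\quad(j\in I\setminus J),\qquad y_i=0\quad(i\notin I).
\]
At $p_h$ consider the first order jet given by $\tau=h$, $\tau_j=\mu_jh/(2y_j)$ for $j\in I$, and $\tau_i=0$ for $i\notin I$. As $h\to0$ it tends to the jet of $t$ at $p$. The map from $T\times X$ to the bundle of jets is surjective, so it has a local right inverse. Hence there are tensors $t_h\to t$ with these jets. By \eqref{eq: Z}, $p_h$ is a singular tuple of $t_h$, and its squared singular value is
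\[
\frac{h^2}{\prod_{j\in I}y_j^{\mu_j}}=h^{2-\mu_J-b(\mu_I-\mu_J)}\,\kappa^{\mu_J-\mu_I}\prod_{j\in J}\lambda_j^{\mu_j}.
\]
It suffices to make this tend to $\epsilon^2$. In case (a), and in case (b) with $J\neq I$, the exponent of $h$ is positive and $\epsilon=0$. In case (b) with $J=I$, the expression equals $\epsilon^2$. In case (c), the number $b=(2-\mu_J)/(\mu_I-\mu_J)$ lies in $(0,1)$ and makes the exponent zero. A suitable $\kappa$ then gives any non-zero limit, and a smaller $b$ gives the limit zero. The second assertion follows because $X$ is projective.
\end{proof}

The next result is the reason for the choice of $W^k$.

\begin{proposition}\label{pro: exact}
Fix $t$ and $\epsilon$. If $(t,\epsilon,p)\notin\cI$, then $\cK$ is exact at $p$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem: kill} we may assume that $p$ is an isotropic point of $Z_t$. Then $\tau(0)=0$, and the linear part of $\tau$ is $\ell=\frac12\sum_{j\in I}\mu_j\lambda_jy_j$. By faithful flatness it is enough to treat the completion of $\cK$ at $p$.

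Give weight $1$ to $e$ and to all $y_i$ and $dy_i$. On the second summand of $\cK^k$, add $\frac12\sum_{j\in I}\delta_j$ to all weights. The completion is the product of its homogeneous parts, and the weights are non-negative half-integers. The operator $U$ has weight $\mu_I/2$, the form $\omega_0$ has weight $0$, and $dt-d\ell$ has only terms of weight at least $2$. By \eqref{eq: local}, $\partial$ is the sum of the following homogeneous operator $\partial_0$ and of terms of higher weight:
\[
\partial_0=
\begin{cases}
-\epsilon\,U\omega_0\wedge&\text{if }\mu_I=1,\\
(d\ell-\epsilon\,U\omega_0)\wedge&\text{if }\mu_I=2,\\
d\ell\wedge&\text{if }\mu_I\ge3.
\end{cases}
\]
It suffices to show that $\partial_0$ is exact. Indeed, the lowest part of a $\partial$-cycle is then $\partial_0$ of a homogeneous element. We subtract $\partial$ of that element and repeat, and the process converges. We now use that the conditions \eqref{eq: cases} fail.

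{\em Case $I=\{j\}$, $\mu_j=1$.} Here $\epsilon\neq0$. Put $y_j=z^2$. The map $(\alpha,\beta)\mapsto\alpha+z\beta$ identifies $\cK^\bullet$ with the regular forms in $z$, the other coordinates and $e$. Then $\partial_0=-\epsilon\,dz\wedge$, which is exact.

{\em Case $I=\{j\}$, $\mu_j=2$.} Here $\epsilon^2\neq\lambda_j^2$, $\cW^k=\cA^k$ and $u_\pm=y_j$. So $\partial_0$ is $dy_j\wedge$ times the invertible matrix $\left(\begin{smallmatrix}\lambda_j&-\epsilon\\-\epsilon&\lambda_j\end{smallmatrix}\right)$, and it is exact.

{\em Case $I=\{i,j\}$, $\mu_i=\mu_j=1$.} Here $\epsilon^2\neq\lambda_i\lambda_j$. The form $e$ and the other coordinates do not occur in $\partial_0$, so we may ignore them. Put $y_i=z_i^2$, $y_j=z_j^2$, and send $(\alpha,\beta)$ to $\alpha+z_iz_j\beta$. This identifies $\cK^\bullet$ with the regular forms in $z_i,z_j$ that are invariant under $(z_i,z_j)\mapsto(-z_i,-z_j)$ and whose coefficient of $dz_i\wedge dz_j$ vanishes at the origin. The last condition appears because $\cW^2$ does not contain $dy_i\wedge dy_j/(y_iy_j)$. We have
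\[
\partial_0=dg\wedge\ ,\qquad g=\tfrac12(\lambda_iz_i^2+\lambda_jz_j^2)-\epsilon z_iz_j.
\]
The quadratic form $g$ is non-degenerate. So the cohomology of $dg\wedge$, on all forms and hence on the invariant ones, is spanned by $dz_i\wedge dz_j$. This is exactly the form that was left out, and $\partial_0$ is exact.

{\em Case $\mu_I\ge3$.} Here $\mu_J\ge2$. Thus $\ell\neq0$, and $\ell$ remains non-zero on $y_j=0$ for each $j\in I$ with $\mu_j=1$. So $d\ell\wedge$ is exact on $\cA^\bullet$ and on each of these $\cA_{\{j\}}^\bullet$. By \eqref{eq: residue} it is exact on $\cW^\bullet$ as well.
\end{proof}

\section{Proof of the Main Theorem}\label{sec: main}

\begin{proof}[Proof of the Main Theorem]
Let $(t,\epsilon)\notin Y$. By Propositions \ref{pro: closure} and \ref{pro: exact}, $\cK$ is exact on $X$. By Lemma \ref{lem: vanishing}, $K(t,\epsilon)$ is exact. So the rational function $\det K$ has neither zeros nor poles outside $Y$. It is therefore a constant times $\prod F_i^{e_i}$, where the $F_i$ are the irreducible factors of the ED polynomial and $e_i\in\mathbb{Z}$.

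Let $t$ be as in (3). For each $\epsilon$, the fiber of $\cI$ over $(t,\epsilon)$ is projective and lies in the affine variety $X^\circ$, so it is finite. There are finitely many singular values, hence finitely many singular tuples. The cohomology sheaves of $\cK$ on $X\times\C$ vanish at every point $(p,\epsilon_0)$ with $(t,\epsilon_0,p)\notin\cI$. Indeed, by Proposition \ref{pro: exact} multiplication by $\epsilon-\epsilon_0$ is bijective on their stalks there, and Nakayama's lemma applies. By Lemma \ref{lem: Koszul}, the only cohomology of $K(t,\cdot)$ is then $\bigoplus_pG_p$, in degree $n+1$. Property (D1) gives (3).

By Lemma \ref{lem: general}, this applies to a general $t$, and shows that $\det K(t,\cdot)$ has a simple zero at each root of the ED polynomial. The same lemma shows that each $F_i$ involves $\epsilon$. Hence all $e_i=1$, and (1) holds outside $Y$. At a point of $Y$ the complex is not exact, since the rational function $\det K$ vanishes there. So (1) holds everywhere. Statement (2) is now Proposition \ref{pro: closure}.
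\end{proof}

\begin{remark}
The choice of minors can be avoided. Take real bases of the spaces $K^k$, and let $\Delta_k$ be the square matrix of $\partial^T\partial+\partial\partial^T$ on $K^k$. Then, as rational functions,
\[
\ED(\epsilon^2)^2=c^2\prod_{k=1}^{n+1}(\det\Delta_k)^{(-1)^{n+1-k}k}.
\]
It is enough to check this at real points outside $Y$. There $(\det K)^2=\prod_kD_k^{(-1)^{n-k}}$ and $\det\Delta_k=D_{k-1}D_k$, where $D_k$ is the product of the non-zero eigenvalues of $\partial^T\partial$ on $K^k$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor: monic}]
Take $m$ so large that no sheaf below has higher cohomology. By the determinant of a complex of sheaves we mean that of its global sections, and $\doteq$ denotes equality up to a non-zero constant. The bundle $\cA_J^1\otimes L$ is the bundle of first order jets of $L$ on the smooth variety $X_J$. Cayley's formula \cite[Chapter 2, Theorem 2.5]{GKZ}, applied to each component of $X_J$, states that
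\begin{equation}\label{eq: Cayley}
\det\big(\cA_J^k(m+k\mu),\ dt\wedge\big)_{0\le k\le\dim X_J+1}\doteq f_J(t).
\end{equation}
At $\epsilon=0$ the complex $K$ is the direct sum of its two parts. So \eqref{eq: residue}, \eqref{eq: Cayley} and (D2) give
\[
a_0\doteq f_\emptyset^2\prod_{j\colon\mu_j=1}f_{\{j\}}.
\]

To find $a_N$, let $t$ be general and consider the Koszul complex $\cE_m=(\Omega_X^k(\log D)(m+k\mu),\ \eta\wedge)$. The only cohomology of its global sections is a space $H_m$ in degree $n$, the sum of one line for each singular tuple. For a multihomogeneous polynomial $g$, let $\nu(g)$ be the determinant of multiplication by $g$ from $H_m$ to $H_{m+\deg g}$, in the volume forms of (D2).

We have $\cA^1(\log D)=\Omega_X^1(\log D)\oplus\cO\omega$ and $dt=\eta+t\omega$. So the cone of $t\colon\cE_m\to\cE_{m+\mu}$ is the logarithmic complex $(\cA^k(\log D)(m+k\mu),\ dt\wedge)$. Filter it by the number of logarithmic poles. Residues identify the quotients with the sums over $|J|=0,\ldots,s$ of the complexes in \eqref{eq: Cayley}, twisted and shifted so as to end in degree $n+1$. Hence $\nu(t)\doteq\prod_Jf_J$.

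The cone of $q_j$ has the same determinant as its cokernel, which is a twist of $\cE_m|_{X_j}$. Since $\omega$ has non-zero residue along $X_j$, the kernel of the residue on $\cA^1(\log D)|_{X_j}$ maps isomorphically onto the quotient by $\omega$, and $dt$ maps to $\eta$. This identifies $\cE_m|_{X_j}$ with the logarithmic complex of $X_j$, with poles along the other $X_i$. The same filtration gives $\nu(q_j)\doteq\prod_{J\ni j}f_J$.

These formulas hold for all large $m$. The endomorphism $(q^\mu)^{-1}t^2$ of $H_m$ has eigenvalues $\sigma_p^2$, so
\[
\frac{a_0}{a_N}\doteq\prod_p\sigma_p^2\doteq\frac{\nu(t)^2}{\prod_j\nu(q_j)^{\mu_j}}\doteq\prod_Jf_J^{2-\mu_J}.
\]
This gives $a_N$, and \eqref{eq: monic} follows from the Main Theorem.

Finally, let $t$ have $N$ singular tuples counted with multiplicity. As \eqref{eq: Z} consists of $n$ equations, these tuples vary continuously near $t$ and keep their total multiplicity. So the ratios $a_k/a_N$ are bounded near $t$, and tend to the signed elementary symmetric functions of the $\sigma_p^2$. If $a_N(t)$ were zero, all $a_k$ would vanish on a hypersurface of $T$. This contradicts Lemma \ref{lem: general}.
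\end{proof}

\section{On the singular values of an arbitrary tensor}\label{sec: all}

By the Main Theorem, spurious roots of the ED polynomial come from isotropic points. We remove them by saturating with respect to $q_1\cdots q_s$. To make the formula uniform in $t$, we use the effective Nullstellensatz of Ein and Lazarsfeld \cite[Introduction, Corollary (a)]{EL}. It states that if an ideal sheaf $\cJ$ on a smooth projective variety of dimension $l$ is generated by sections of an ample line bundle $H$, then $(\sqrt{\cJ})^{\,l\cdot H^l}\subset\cJ$.

For a matrix $P$ over $\C[\epsilon]$, let $\Theta(P)$ be the monic greatest common divisor of its minors of size $\operatorname{rank}P$. By the Smith normal form, $\Theta(P)$ is $\chi$ of the torsion submodule of $\operatorname{coker}P$. Put
\[
\phi=q_1\cdots q_s,\qquad M=2^n(n+1)^3\deg X.
\]
Let $\widetilde K$ be the complex \eqref{eq: K} with each $m_j$ replaced by $m_j+2M$, and let $P_t$ be the matrix of its last map. Let $R$ be the constant matrix of multiplication by $\phi^M$ from $K^{n+1}$ to $\widetilde K^{n+1}$.

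\begin{theorem}\label{thm: all}
For every tensor $t$ of every format,
\[
\psi_t(\epsilon)\coloneqq\frac{\Theta(P_t)}{\Theta(P_t\mid R)}
\]
is a polynomial whose roots are exactly the numbers $\pm\sigma$, with $\sigma$ a singular value of $t$. If $\sigma^2$ is attained at finitely many singular tuples, of total multiplicity $k$, then $\psi_t$ is $(\epsilon^2-\sigma^2)^k$ times a polynomial that does not vanish at $\pm\sigma$. In particular, whenever $t$ has finitely many singular tuples,
\[
\psi_t(\epsilon)=\prod_p(\epsilon^2-\sigma_p^2)^{\mult(p)}.
\]
\end{theorem}

\begin{proof}
Let $C$ and $\widetilde C=\operatorname{coker}P_t$ be the cohomology modules of $K(t,\cdot)$ and $\widetilde K(t,\cdot)$ in degree $n+1$. Put $G=\phi^MC\subset\widetilde C$, so that $\operatorname{coker}(P_t\mid R)=\widetilde C/G$. Let $\pi=\prod(\epsilon^2-\sigma^2)$, where $\sigma^2$ runs over the finitely many distinct squared singular values.

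The ideal $\cJ_t$ of Lemma \ref{lem: kill} involves only $\epsilon^2$. Using $\epsilon^2$ as a coordinate on $\PP^1$, it extends to an ideal on $X\times\PP^1$ generated by sections of $L^2\boxtimes\cO(1)$. This bundle has degree $2^n(n+1)\deg X$. Since $\phi\pi$ vanishes on the zero set of $\cJ_t$, we get
\[
(\phi\pi)^{M_0}\in\cJ_t,\qquad M_0=2^n(n+1)^2\deg X.
\]
So $(\phi\pi)^{M_0}$ kills the cohomology sheaves $\mathcal{H}^b$ of every twist of $\cK$. The hypercohomology has a natural filtration with $n+1$ steps, whose quotients are subquotients of the groups $H^a(\mathcal{H}^b)$ with $0\le a\le n$. As $M=(n+1)M_0$, we obtain $\pi^MG=0$. Thus $G$ is a torsion module, the torsion of $\widetilde C/G$ is the torsion of $\widetilde C$ modulo $G$, and $\psi_t=\chi(G)$. All roots of $\psi_t$ are roots of $\pi$.

Conversely, let $p$ be a singular tuple. By Lemma \ref{lem: Koszul}, evaluation of $\alpha\pm\beta$ at $p$ defines maps $\widetilde C\to\C[\epsilon]/(\epsilon\mp\sigma_p)$. They are non-zero on $G$, because $\phi(p)\neq0$ and the line bundle $\cA^{n+1}(m+(n+1)\mu)$ is globally generated. So $\pm\sigma_p$ are roots of $\psi_t$.

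Finally, suppose that $\sigma^2$ is attained on a finite set $S$ of singular tuples. The points $(p,\pm\sigma)$ with $p\in S$ are isolated in the zero set of $\cJ_t$. Hence the hypercohomology splits into the part supported at these points and the part supported on the rest of that set. Multiplication by $\phi^M$ respects this splitting, so $G=G'\oplus G''$. Since $\phi$ does not vanish on $S$, we have $G'\cong\bigoplus_{p\in S}G_p$, and $\chi(G')=(\epsilon^2-\sigma^2)^k$ by Lemma \ref{lem: Koszul}. On the rest of the zero set, $\phi\pi/(\epsilon^2-\sigma^2)$ already vanishes. The argument above then shows that a power of $\pi/(\epsilon^2-\sigma^2)$ kills $G''$. So $\chi(G'')$ does not vanish at $\pm\sigma$.
\end{proof}

\section{Explicit computations in the binary case}\label{sec: binary}

Now let all $n_j=1$, so that $N=s!\mu_1\cdots\mu_s=\deg X$. In the coordinates $z_j=x_{j,0}+\sqrt{-1}\,x_{j,1}$ and $w_j=x_{j,0}-\sqrt{-1}\,x_{j,1}$ we have $q_j=z_jw_j$. The scheme $Z_t$ is cut out by the $s$ forms
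\[
t_j=z_j\frac{\partial t}{\partial z_j}-w_j\frac{\partial t}{\partial w_j}\ \in T,\qquad j\in[s].
\]
For $g\in T$ put $t_0=g$. With a second set of variables $x'$, the Dixon polynomial is
\[
\Phi_g(x,x')=\frac{\det\big(t_i(x_1',\ldots,x_k',x_{k+1},\ldots,x_s)\big)_{0\le k,i\le s}}{\prod_{j=1}^s(z_j'w_j-z_jw_j')}.
\]
It is a polynomial, because the rows $j-1$ and $j$ are proportional when $x_j$ and $x_j'$ are. It has degree $j\mu_j-1$ in $x_j$ and degree $(s+1-j)\mu_j-1$ in $x_j'$. So there are $N$ monomials in $x$ and $N$ monomials in $x'$, and the coefficients of $\Phi_g$ form an $N\times N$ matrix $B(g)$. We set
\[
B_0=B(t),\qquad B_+=B(z^\mu),\qquad B_-=B(w^\mu).
\]

\begin{theorem}\label{thm: binary}
A binary tensor $t$ has $N$ singular tuples, counted with multiplicity, if and only if $B_+$ and $B_-$ are invertible. In that case
\[
\prod_{i=1}^N(\epsilon^2-\sigma_i^2)=\det\big(\epsilon^2I-B_+^{-1}B_0B_-^{-1}B_0\big).
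\]
Equivalently, $\sum_i\sigma_i^{2k}=\operatorname{tr}\big((B_+^{-1}B_0B_-^{-1}B_0)^k\big)$ for all $k\ge1$.
\end{theorem}

\begin{proof}
At first let $t_1,\ldots,t_s\in T$ be any forms with $N$ simple common zeros $p_1,\ldots,p_N$, all in the chart $w_1=\cdots=w_s=1$. Subtracting consecutive rows, we write $\Phi_g$ as a determinant with first row $(g,t_1,\ldots,t_s)(z)$. Its other rows consist of divided differences $\theta_{ki}(z,z')$, with
\[
\sum_{k=1}^s(z_k'-z_k)\,\theta_{ki}=t_i(z')-t_i(z).
\]
Thus $\Phi_g(p_a,p_b)=g(p_a)\det(\theta_{ki}(p_a,p_b))_{1\le k,i\le s}$. For $a\neq b$ the last matrix is singular, by the displayed relation. For $a=b$ it is the Jacobian matrix, with determinant $\mathrm{Jac}(p_a)\neq0$. Let $\Lambda$ and $\Lambda'$ be the $N\times N$ matrices of values of the two sets of monomials at the points $p_a$. We have shown that
\begin{equation}\label{eq: diag}
\Lambda\,B(g)\,\Lambda'^{\,T}=\operatorname{diag}\big(g(p_a)\,\mathrm{Jac}(p_a)\big).
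\end{equation}
Taking $g=w^\mu$, we see that $\Lambda$ and $\Lambda'$ are invertible.

By \eqref{eq: diag}, $\det B(g)$ is a non-zero polynomial in the coefficients of $g,t_1,\ldots,t_s$, and it vanishes on a dense subset of the resultant hypersurface. It has degree $N$ in each form, as does the resultant. So it is the resultant up to a constant, which is Dixon's formula.

Now let the $t_j$ come from $t$. Then $B_+$ and $B_-$ are both invertible exactly when $Z_t$ has no isotropic point. In that case $Z_t$ is projective and affine, hence finite of length $\deg X=N$. Conversely, each connected component of an intersection of $s$ very ample divisors contributes positively to their intersection number \cite[Section 12.2]{Ful}. So if the singular tuples have total multiplicity $N$, then $Z_t$ has no other point.

For general $t$, \eqref{eq: diag} diagonalizes $B_+^{-1}B_0$ and $B_-^{-1}B_0$ simultaneously. Their eigenvalues are the values of $t/z^\mu$ and $t/w^\mu$ at the points $p_a$, with products $t^2/q^\mu=\sigma_a^2$. This proves the formula for general $t$. It extends by continuity to the open set where $B_\pm$ are invertible, since there the singular tuples vary continuously.
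\end{proof}

We conclude with the format $2\times2\times2\times2$, where $N=24$. Write
\[
t=\sum_{v\in\{0,1\}^4}c_v\prod_{j=1}^4z_j^{v_j}w_j^{1-v_j},
\]
and let $\widetilde q(t)$ be the sum of the squares of the entries of $t$ in the original coordinates. Let $v^i$ be obtained from $v$ by changing its $i$-th entry, and put $v^{ij}=(v^i)^j$. The following is the analogue of the identity $\sum\sigma_i^2=\operatorname{tr}(tt^T)$ for matrices.

\begin{proposition}\label{pro: 2222}
If all $c_v\neq0$, the sum of the $24$ roots of the ED polynomial is
\[
\sum_{a=1}^{24}\sigma_a^2=3\,\widetilde q(t)+\sum_{v}\Bigg(\frac{16\,c_{v^1}c_{v^2}c_{v^3}c_{v^4}}{c_v^2}-\frac{8}{c_v}\sum_{i<j}c_{v^{ij}}\,c_{v^k}\,c_{v^l}\Bigg),
\]
where $\{k,l\}=[4]\setminus\{i,j\}$.
\end{proposition}

\begin{proof}
For $|J|=3$ the variety $X_J$ is a union of lines, so $f_J=1$. By Corollary \ref{cor: monic}, $a_{24}\doteq\prod_vc_v^2$. We compute the polar part of the sum at a general point of $c_v=0$. By symmetry take $v=0$, and in the chart $w_j=1$ write $t=c_0+\sum c_iz_i+\sum_{i<j}c_{ij}z_iz_j+\cdots$. Substituting $z=c_0\zeta$ gives
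\[
\frac{t^2}{q^\mu}=\frac{\big(1+\sum c_i\zeta_i+c_0\sum c_{ij}\zeta_i\zeta_j+O(c_0^2)\big)^2}{c_0^2\,\zeta_1\zeta_2\zeta_3\zeta_4}.
\]
At $c_0=0$ the equations of the singular tuples become $2c_j\zeta_j=1+\sum c_i\zeta_i$. This linear system is non-singular, with solution $\zeta_j=-1/(2c_j)$, so the solution persists for small $c_0$. To first order, a critical value may be computed at the unperturbed critical point. Hence one root is
\[
\frac{16\,c_1c_2c_3c_4}{c_0^2}-\frac{8}{c_0}\sum_{i<j}c_{ij}c_kc_l+O(1).
\]
The product $|a_{24}|\prod_a\max(1,|\sigma_a^2|)$ is bounded in terms of the coefficients, and $a_{24}$ vanishes to order exactly two. So the other roots stay bounded.

It follows that $\sum\sigma_a^2$ and the sum over $v$ in the statement differ by a polynomial of degree two. Both are invariant under $\mathrm{O}(2)^4$, which is generated by the maps $(z_j,w_j)\mapsto(\kappa z_j,\kappa^{-1}w_j)$ and $z_j\leftrightarrow w_j$. So the difference is a constant multiple of $\widetilde q(t)$.

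To find the constant, take $t=a\prod x_{j,0}+b\prod x_{j,1}$ with $a,b$ general, so that $c_v=(a\pm b)/16$ according to the parity of $v$. Solving \eqref{eq: LQ} directly gives $24$ singular tuples. Their squared singular values are $a^2$, $b^2$, zero six times, and $a^2b^2/(a\pm b)^2$ eight times for each sign. The sum of these is
\[
\frac12\left(\frac{(a-b)^4}{(a+b)^2}+\frac{(a+b)^4}{(a-b)^2}\right),
\]
and the sum over $v$ equals this number minus $3(a^2+b^2)$. So the constant is $3$.
\end{proof}

\begin{remark}
In the format $2\times2\times2$ the same computation gives
\[
\sum_{a=1}^6\sigma_a^2=\frac32\,\widetilde q(t)-4\sum_v\frac{c_{v^1}c_{v^2}c_{v^3}}{c_v}.
\]
This agrees with the ratio $-a_5/a_6$ of the coefficients found by symbolic computation in \cite[Section 6]{Sod2}.
\end{remark}

\end{document}
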